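\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ng}{\mathcal{N}^{\circlearrowleft}}
\newcommand{\Nt}{\mathcal{N}^{\lozenge}}
\newcommand{\jg}{j_L^{\circlearrowleft}}
\newcommand{\jt}{j_L^{\lozenge}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Spec}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Uniform laws of large numbers and the crossover law\\ of global avalanches in the Raise and Peel model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two laws of large numbers of the Raise and Peel model on a ring when the size $L$ of the ring varies together with the time $t$. The law for the number of removed tiles holds uniformly in $L$. The law for the number of global avalanches holds if and only if $t/L\to\infty$, and for large $L$ it comes with a central limit theorem. When $L\to\infty$ and $t/L$ has a finite positive limit, we find the exact limiting distribution of the number of global avalanches. Its generating function is Cardy's annulus partition function of critical percolation. The proof uses the T-Q relation of the open XXZ chain at $\Delta=-1/2$. It assumes neither conformal invariance nor any pattern of Bethe roots.
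\end{abstract}

\section{Introduction}

The Raise and Peel model (RPM) \cite{GNPR} is a Markov process in which an interface grows by local deposition of tiles and decays by non-local avalanches. It is a continuous time version of the O(1) dense loop model, and its generator is represented by the XXZ Hamiltonian at $\Delta=-1/2$. On a ring of even length $L$ it has two natural currents: the number $\Nt_t$ of tiles removed by avalanches up to time $t$, and the number $\Ng_t$ of global avalanches, which go around the ring.

Povolotsky, Pyatov and Rittenberg \cite{PPR} obtained the large $L$ behaviour of the scaled cumulants of these currents from the conformal finite size corrections of the XXZ chain. Povolotsky \cite{P} then proved that for every fixed $L$, almost surely and in expectation,
\begin{equation}\label{LLN}
\lim_{t\to\infty}\frac{\Nt_t}{t}=\jt:=L\,\frac{5L^2-8}{8(L^2-1)},\qquad
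\lim_{t\to\infty}\frac{\Ng_t}{t}=\jg:=\frac{3L}{4(L^2-1)} .
\end{equation}
The method was later applied to loop densities on infinite cylinders \cite{P21,PT}. In all these works time goes to infinity first, so only the largest eigenvalue of a deformed generator or transfer matrix matters. They do not say how long a large system must be observed before (\ref{LLN}) sets in, or what is seen earlier.

Here we answer both questions. The first law in (\ref{LLN}) is uniform in $L$, while the second holds exactly when $t/L\to\infty$. At times $t\sim\tau L$ infinitely many eigenvalues contribute and $\Ng_t$ remains random. Our main result is its limiting distribution.

The function that appears is known in conformal field theory. It is the percolation case of the annulus partition function predicted by Saleur and Bauer \cite{SB} and by Cardy \cite{C}. The corresponding characters were derived in \cite{MKP} from functional equations, under assumptions on the zeros of the transfer matrix eigenvalues. For site percolation on the triangular lattice, Sun, Xu and Zhuang \cite{SXZ} proved Cardy's annulus crossing formulas by means of Liouville quantum gravity. They note that their method also gives the expression that is the case $n=0$ of (\ref{probs}) below. That approach starts from the conformal invariance of the lattice model. We work directly with the continuous time dynamics of the RPM and use no such input.

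We exchange space and time, as in the quantum transfer matrix method \cite{Su}. This leads to an open XXZ chain whose length is the Trotter number. We do not classify its Bethe states. Instead we show, uniformly in the Trotter number, that all low levels move in parallel when a boundary parameter is varied. The variation connects different spin sectors, so all sectors have the same limiting spectrum up to explicit shifts. The remaining unknown factor is fixed by the normalization of probability. The motion of the levels is found from the functional equations at the root of unity, in the spirit of Fridkin, Stroganov and Zagier \cite{FSZ}, by a differential version of the dilogarithm calculation of Kl\"umper and Pearce \cite{KP}.

Section 2 describes the model, states Theorems \ref{cross} and \ref{unif}, and deduces the second from the first. Section 3 passes to the open chain and reduces Theorem \ref{cross} to Proposition \ref{rigid} on the motion of the levels. This proposition is proved in Section 4. Section 5 lists what remains open.

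\section{The model, the problem and the main results}

\subsection{Heights and loops}\label{model}

Let $L=2N$. A configuration is a function $h:\mathbb{Z}/L\mathbb{Z}\to\mathbb{Z}$ with $|h_{i+1}-h_i|=1$, $h_i\equiv i \pmod 2$ and $\min h\in\{0,1\}$. As in \cite{P}, the process starts from the substrate, in which all heights are $0$ or $1$. Tiles arrive at each position independently at rate one.
\begin{itemize}
\item A tile arriving at a peak is reflected.
\item A tile arriving at a valley $i$ raises $h_i$ by $2$. If this makes $\min h=2$, all heights are lowered by $2$. This is a global avalanche, and it removes $L$ tiles.
\item If a tile arrives at a slope $i$, one goes uphill to the first $j$ with $h_j=h_i$ and lowers the heights strictly between $i$ and $j$ by $2$. The arriving tile is counted among the removed ones.
\end{itemize}

We use the link representation of \cite[Section 2.1]{P}, drawn in space-time. On the cylinder $(\mathbb{R}/L\mathbb{Z})\times[0,t]$ draw vertical strands at half-integer positions. A tile arriving at $i$ cuts the strands at $i\pm\frac12$, and joins their lower ends by a cap and their upper ends by a cup. At time $0$ the strands are closed by cups at the odd positions. The picture consists of closed loops and of $N$ open arcs ending at time $t$. A reflection is the closing of a contractible loop. A global avalanche is the closing of every second non-contractible loop. The height $h_i$ is the number of open arcs separating $(i,t)$ from the bottom, plus one if the number of non-contractible loops is odd.

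Let $\nu(s,t)$ be the number of non-contractible loops lying strictly between the times $s$ and $t$. At most one non-contractible loop uses the cups at time $0$, since such a loop borders the bottom region. Hence
\begin{equation}\label{nuN}
|2\Ng_t-\nu(0,t)|\le1 .
\end{equation}
Now close the picture at time $t$ by caps at the even positions. For the same reason this adds at most one non-contractible loop. Colour the regions by the parity of the positions they contain. The colour changes across every loop, and the top and bottom regions have different colours. Therefore
\begin{equation}\label{closed}
\text{the closed picture has exactly } 2\Ng_t+1 \text{ non-contractible loops.}
\end{equation}

\subsection{Limit laws for the avalanche currents}

For $\tau>0$ and $\kappa=4\cos^2\varphi\in\mathbb{C}$ put
\begin{equation}\label{Z}
Z(\kappa,\tau)=\prod_{n\ge1}\frac{1}{1-q^n}\sum_{k\in\mathbb{Z}}q^{(k-1)(2k-1)/3}\,\frac{\sin 2k\varphi}{\sin2\varphi},
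\qquad q=\exp\Big(-\frac{2\pi}{3\sqrt3\,\tau}\Big).
\end{equation}
The ratio of sines is a polynomial in $\kappa$, and $Z$ is entire in $\kappa$.

\begin{thm}\label{cross}
Let $L\to\infty$ and $t/L\to\tau\in(0,\infty)$. Then $\E\,\kappa^{\Ng_t}\to Z(\kappa,\tau)$ locally uniformly in $\kappa\in\mathbb{C}$. In particular all moments converge, and for $n\ge0$
\begin{equation}\label{probs}
\PP(\Ng_t=n)\to\prod_{l\ge1}\frac1{1-q^l}\sum_{k>n}(-1)^{k-n-1}\binom{k+n}{2n+1}q^{(k-1)(2k-1)/3}(1-q^{2k}).
\end{equation}
\end{thm}

\begin{thm}\label{unif}
(a) As $t\to\infty$, $\ \sup_L\E\big|\Nt_t/(\jt t)-1\big|\to0$.

(b) There is an absolute constant $C$ such that for all $L$ and $t$
\[
|\E\,\Ng_t-\jg t|\le C,\qquad \Var\Ng_t\le C(1+t/L).
\]
Along a sequence of pairs $(L,t)$, the ratio $\Ng_t/(\jg t)$ tends to $1$ in probability if and only if $t/L\to\infty$.

(c) If $L\to\infty$ and $t/L\to\infty$, then $(\Ng_t-\jg t)/\sqrt{t/L}$ converges in law to a centred Gaussian variable with variance $\frac12-\frac{3\sqrt3}{8\pi}$.
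\end{thm}

By Poisson summation, $Z$ equals, up to a factor independent of $\varphi$,
\[
\frac1{\sin2\varphi}\sum_{n\in\mathbb{Z}}\sin\frac{3(\varphi+\pi n)}2\,
\exp\Big(-\frac{9\sqrt3}{4\pi}\,\tau\,(\varphi+\pi n)^2\Big).
\]
As $\tau\to\infty$, the term $n=0$ dominates in a complex neighbourhood of $\varphi=\pi/3$. Differentiating in $\ln\kappa$, we find that the law (\ref{probs}) has
\begin{equation}\label{meanvar}
\text{mean } \tfrac34\tau-\tfrac13+o(1)\quad\text{and variance}\quad\Big(\tfrac12-\tfrac{3\sqrt3}{8\pi}\Big)\tau+O(1).
\end{equation}

\subsection{From the crossover law to the laws of large numbers}

Both theorems need a bound on exponential moments. Its proof is a twisting argument of Lieb--Schultz--Mattis type \cite{LSM}.

\begin{lem}\label{mom}
For every $\kappa\ge1$ there is $c(\kappa)$ such that $\E\,\kappa^{\Ng_t}\le\kappa\, e^{c(\kappa)t/L}$ for all $L$ and $t$.
\end{lem}

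\begin{proof}
Let $\Lambda=\lim_{t\to\infty}t^{-1}\ln\E\,\kappa^{\Ng_t}$. Disjoint time slabs are independent, so $\E\,\kappa^{\nu(0,t)/2}$ is supermultiplicative in $t$. By (\ref{nuN}) it is at most $e^{t\Lambda}$. It remains to show $\Lambda\le c/L$. By monotonicity we may take $\kappa=4\cosh^2a$ with $a$ real.

By \cite[Section 3]{P}, $\Lambda$ is the largest eigenvalue of the deformed generator, whose spectrum is that of
\[
H(u)=\sum_{i=1}^L\Big(u\,\sigma_i^+\sigma_{i+1}^-+u^{-1}\sigma_i^-\sigma_{i+1}^+-\tfrac14\sigma_i^z\sigma_{i+1}^z-\tfrac34\Big),\qquad \kappa=(u^N+u^{-N})^2,
\]
in the sector $S_z=0$. At $u=e^{\pm\ii\pi/3N}$ the generator is stochastic and $H(u)$ is Hermitian, so $H(u)\le0$. The Hermitian part of $H(e^{a/N})$ differs from the average of these two operators by
\[
\Big(\cosh\frac aN-\cos\frac{\pi}{3N}\Big)\sum_i(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+),
\]
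which has norm at most $c/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}, given Theorem \ref{cross}]
(a) We have $\Nt_t=\mathcal N_t-\mathcal N^\triangle_t-n_t$. Here $\mathcal N_t$ is the Poisson number of arrivals, $\mathcal N_t^\triangle$ is the number of closed contractible loops, and $n_t\le\sum_ih_i$ is the number of tiles above the substrate.

An extra tile changes $\mathcal N^\triangle_t$ by at most $2$. The Poincar\'e inequality for Poisson processes \cite{LP} bounds a variance by the expected integral of the squared effect of an extra point, so $\Var\mathcal N_t^\triangle\le4Lt$. A change of the initial configuration changes $\mathcal N_t^\triangle$ by at most $N$, and in the stationary state its mean is $(L-\jt)t$ by (\ref{LLN}). Thus
\[
\E|\Nt_t-\jt t|\le3\sqrt{Lt}+N+\E n_t .
\]
Since $\jt\ge L/2$, it suffices to show $\E h_i=o(t)$ uniformly in $i$ and $L$.

Consider the picture on the whole plane. The vertical lines at even positions are cut at rate one by the tiles on them, and joined at rate one by the tiles between them. This is continuum percolation on $\mathbb{Z}\times\mathbb{R}$ with equal rates, whose clusters are almost surely bounded \cite{BG}. Every strand borders a cluster, so all strands are closed loops. Hence the cap and the cup of a given tile lie on loops closed within distance $r$ of it, except with a probability $\varepsilon(r)$ that tends to $0$ as $r\to\infty$.

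An open arc counted by $h_i$ must cross the segment $\{i\}\times[0,t]$, and can do so only along a cap or a cup. Therefore $\E h_i\le2+4r+2\varepsilon(r)t$ if $L>2r+2$. For smaller $L$ we have $h_i\le r+2$. This proves (a).

(b) By Theorem \ref{cross} and (\ref{nuN}), $\PP(\nu(0,L)\ge1)$ is bounded below for large $L$. It is positive for every $L$, so it is bounded below for all $L$. For $r<s<t$, the defect $\nu(r,t)-\nu(r,s)-\nu(s,t)\ge0$ counts loops that meet the time $s$. Extend the arrivals to all real times, and let $k$ be the least integer for which $\nu(s-kL,s)$ and $\nu(s,s+kL)$ are both positive. Then $k$ has an exponential tail, uniformly in $L$. Loops do not cross, so the defect is at most $\nu(s-kL,s+kL)$. Lemma \ref{mom} gives $\E\,\nu(0,2nL)^4\le Cn^4$. Summing over the values of $k$ with the Cauchy--Schwarz inequality, we see that the second moment of the defect is bounded by an absolute constant.

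In particular $|\E\nu(0,nt)-n\E\nu(0,t)|\le Cn$. Dividing by $n$, letting $n\to\infty$ and using (\ref{LLN}) and (\ref{nuN}) gives the bound on the mean.

Next fix $\tau\ge1$. For $t\ge\tau L$ write $t=2^nt_0$ with $\tau L\le t_0<2\tau L$, and bisect $[0,t]$ repeatedly. The $2^l$ defects created at step $l$, $0\le l<n$, are independent. Adding standard deviations over $l$ and using (\ref{nuN}) in each block, we get
\begin{equation}\label{blocks}
\Ng_t=\big(\text{sum of $2^n$ independent copies of }\Ng_{t_0}\big)+\mathcal R,\qquad \Var\mathcal R\le C2^n\le \frac{Ct}{\tau L}.
\end{equation}
With $\tau=1$ and Lemma \ref{mom}, this gives the bound on the variance. The law of large numbers for $t/L\to\infty$ follows.

Conversely, let $t/L\to\tau<\infty$ along a subsequence. If $L$ stays bounded, then $\PP(\Ng_t=0)\ge e^{-Lt}$ stays away from zero. If $L\to\infty$ and $\tau=0$, then $\PP(\Ng_t=0)\to1$ by (\ref{probs}) and monotonicity in $t$. If $L\to\infty$ and $\tau>0$, the limit law is not a point mass, because $Z$ grows faster than any power of $\kappa$ as $\kappa\to+\infty$. In each case the law of large numbers fails.

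(c) Fix $\tau$ and pass to a subsequence with $t_0/L\to\tau'\in[\tau,2\tau]$. By Theorem \ref{cross} and Lyapunov's theorem, the centred sum in (\ref{blocks}), divided by $\sqrt{t/L}$, has a Gaussian limit. Its variance is that of the law (\ref{probs}) at $\tau'$, divided by $\tau'$. The rescaled remainder has variance at most $C/\tau$. Now let $\tau\to\infty$ and use (\ref{meanvar}) and the bound on the mean.
\end{proof}

\section{RPM and the open XXZ chain}

\subsection{The column transfer matrix}

Take $M$ odd and replace the time interval by rows $j=0,\dots,M$. Rows $0$ and $M$ carry the closing cups and caps. In the other rows put a tile at each $(i,j)$ with $i+j$ odd, independently with probability $\epsilon=2t/M$. Let $2\mathcal N+1$ be the number of non-contractible loops. For fixed $L,t$ and $M\to\infty$, the ordered list of tiles converges in law to that of the RPM. Also $\mathcal N$ is at most the binomial number of tiles. By (\ref{closed}), $\E\kappa^{\mathcal N}\to\E\kappa^{\Ng_t}$ locally uniformly in $\kappa$.

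Between two neighbouring columns there are $M$ links. Read in the horizontal direction, a tile in row $j$ is the identity, and the absence of a tile is the Temperley--Lieb generator $e_j$. We represent $e_j$ on $(\mathbb{C}^2)^{\otimes M}$ in the usual way. It annihilates parallel spins at $j,j+1$, and acts on $\uparrow\downarrow,\downarrow\uparrow$ by
\[
\begin{pmatrix}e^{\ii\gamma}&-1\\-1&e^{-\ii\gamma}\end{pmatrix},\qquad\gamma=\frac\pi3 .
\]
Two columns give the operator
\[
\mathcal T=\prod_{j\text{ odd}}\big(\epsilon+(1-\epsilon)e_j\big)\prod_{j\text{ even}}\big(\epsilon+(1-\epsilon)e_j\big),\qquad 1\le j\le M-1 .
\]
In the loop expansion of $\Tr\big(\mathcal T^Ne^{\ii\varphi\sum\sigma^z_j}\big)$, a contractible loop has weight $2\cos\gamma=1$ and a non-contractible loop has weight $2\cos\varphi$. So this trace equals $\E(2\cos\varphi)^{2\mathcal N+1}$.

Call the subspace $\sum\sigma_j^z=p$ the sector $p$, and write $\Tr_p$ for the trace over it. For generic $\gamma$ and $p\ge0$, the quantum group symmetry embeds the sector $p+2$ into the sector $p$ as a Temperley--Lieb module \cite{PS}. By continuity of characteristic polynomials, the spectrum of $\mathcal T$ in the sector $p+2$ is contained, with multiplicities, in its spectrum in the sector $p$ also at $\gamma=\pi/3$. Let $\mathcal S_p$ be the difference of these multisets. The trace above is even in $\varphi$, so
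\begin{equation}\label{chars}
\E\,\kappa^{\mathcal N}=\sum_{p=1,3,\dots}\chi_p(N)\,\frac{\sin(p+1)\varphi}{\sin2\varphi},\qquad
\chi_p(N)=\Tr_p\mathcal T^N-\Tr_{p+2}\mathcal T^N=\sum_{x\in\mathcal S_p}x^N .
\end{equation}
For $\epsilon\le1/2$ we use the parametrization
\begin{equation}\label{param}
\epsilon=\frac{\sin(\pi/3-2b)}{\cos(2b-\pi/6)},\qquad\frac\pi{12}\le b<\frac\pi6,\qquad m=M\cos3b .
\end{equation}
For fixed $t$ and $M\to\infty$ we have $b\to\pi/6$ and $m\to\frac{3\sqrt3}2t$. We therefore need estimates for large $m$ that are uniform in $M$ and $b$.

\subsection{Commuting transfer matrices}

For the moment $\gamma$ is arbitrary and $M$ has either parity. Put $K(u;\xi)=\operatorname{diag}(\sin(\xi+u),\sin(\xi-u))$ and
\[
R_{0j}(u)=\begin{pmatrix}\operatorname{diag}(\sin(u+\gamma),\sin u)_j&\sin\gamma\ \sigma_j^-\\ \sin\gamma\ \sigma_j^+&\operatorname{diag}(\sin u,\sin(u+\gamma))_j\end{pmatrix}_0 .
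\]
With $u=\lambda-\gamma/2$, Sklyanin's transfer matrices \cite{Sk} are
\[
D(\lambda)=\operatorname{tr}_0K_0(u+\gamma;\xi')\,R_{0M}(u-\theta_M)\cdots R_{01}(u-\theta_1)\,K_0(u;\xi)\,R_{01}(u+\theta_1)\cdots R_{0M}(u+\theta_M).
\]
They commute for different $\lambda$ and preserve the sectors. Let $\Sp^M_p(\xi,\xi')$ be the multiset of their joint eigenvalues $d(\lambda)$ in the sector $p$. Spin reversal gives $\Sp^M_p(\xi,\xi')=\Sp^M_{-p}(-\xi,-\xi')$. A shift of $\xi$ or $\xi'$ by $\pi$ changes the sign of $D$.

Let $\check R_j$ be $R_{j,j+1}$ multiplied by the permutation of the two spins. By the Yang--Baxter and reflection equations, each of the operators
\begin{equation}\label{exch}
O=\check R_j(\theta_j-\theta_{j+1}),\qquad K_1(-\theta_1;\xi),\qquad K_M(\theta_M;\xi')
\end{equation}
satisfies $OD=D'O$. Here $D'$ is obtained from $D$ by $\theta_j\leftrightarrow\theta_{j+1}$, by $\theta_1\to-\theta_1$, or by $\theta_M\to-\theta_M$, respectively. So the spectrum does not depend on the order or the signs of the $\theta_j$.

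Write $\langle x\rangle=\sin(\lambda+x)\sin(\lambda-x)$.

\begin{lem}\label{freeze}
If a site with inhomogeneity $\pm\xi$ is added to the chain, then
\[
\Sp^{M+1}_p(\xi,\xi')=\langle\xi-\tfrac\gamma2\rangle\,\Sp^M_{p-1}(\xi+\gamma,\xi')\ \sqcup\ \langle\xi+\tfrac\gamma2\rangle\,\Sp^M_{p+1}(\xi-\gamma,\xi').
\]
The same holds with the roles of the two boundaries exchanged.
\end{lem}

\begin{proof}
Put the new site first. Multiplying out $R_{01}(u-\theta)K_0(u;\xi)R_{01}(u+\theta)$, one finds that $\sigma_1^-$ enters with a factor $\sin(\xi-\theta)$. At $\theta=\xi$ the product is thus triangular in the new spin. Its diagonal blocks are $\langle\xi\mp\frac\gamma2\rangle K_0(u;\xi\pm\gamma)$, with the upper signs for spin up.

For the other boundary put the new site last. For any matrix $A$ in the auxiliary space, $\operatorname{tr}_0K_0(u+\gamma;\xi')R(u-\xi')A_0R(u+\xi')$ is triangular in the new spin. Its diagonal entries are $\langle\xi'\mp\frac\gamma2\rangle\operatorname{tr}K(u+\gamma;\xi'\pm\gamma)A$.
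\end{proof}

Now set $\theta_j=(-1)^{j-1}b$ and $\lambda_*=\gamma/2-b$, and define
\[
\mathcal A=K_1(-b;\xi)\prod_{j\text{ even}}\check R_j(-2b),\qquad \mathcal B=\prod_{j\text{ odd}}\check R_j(-2b),\qquad1\le j\le M,
\]
where the factor $\check R_M(-2b)$ stands for $K_M(-b;\xi')$. At $\lambda=\lambda_*$, half of the $R$-matrices in $D$ equal $\sin\gamma$ times a permutation. Moving all permutations together, as in \cite{DV}, and using $\operatorname{tr}_0K_0(u+\gamma;\xi')\check R_{M0}(2u)=\sin(2u+2\gamma)K_M(u;\xi')$, we obtain
\begin{equation}\label{phys}
D(\lambda_*)=\sin^M\!\gamma\ \sin(2\gamma-2b)\ \mathcal B\mathcal A .
\end{equation}

The family we shall study is
\begin{equation}\label{family}
\gamma=\pi/3,\qquad\xi'=2\pi/3,\qquad\xi\in\mathbb{R},\qquad\theta_j=(-1)^{j-1}b .
\end{equation}
For this family $\mathcal B$ is positive definite, since $\check R(-2b)$ is symmetric with eigenvalues $\sin(\gamma-2b)$ and $\sin\gamma\pm\sin2b$. Transposition of $D$ reverses the signs of all $\theta_j$, so (\ref{exch}) gives $\mathcal BD^{\mathsf T}=D\mathcal B$. Hence for real $\lambda$ the operator $D(\lambda)$ is self-adjoint in the scalar product defined by $\mathcal B^{-1}$. \emph{This scalar product does not depend on $\xi$.} By Rellich's theorem \cite[II.6]{Ka}, applied to a generic real combination of the $D(\lambda)$, there is a joint orthonormal eigenbasis that is analytic in $\xi\in\mathbb{R}$. We always follow eigenvalues along these analytic branches. For $b\le\xi\le\pi-b$ we also have $\mathcal A\ge0$, and so $d(\lambda_*)\ge0$.

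We normalize the eigenvalues by
\begin{equation}\label{TF}
T(\lambda)=\frac{d(\lambda)}{[\cos(\lambda+b)\cos(\lambda-b)]^M},\qquad F(\lambda)=\frac{T(\lambda)}{f_\xi(\lambda)\cos\lambda},
\end{equation}
where
\[
f_\xi(\lambda)=\frac{\cos3\lambda+\sin3\xi}{4\cos(\lambda+\xi)\cos(\lambda-\xi)}=\frac{4\cos^2\lambda+4\cos\lambda\sin\xi+4\sin^2\xi-3}{4(\cos\lambda+\sin\xi)} .
\]
The zeros and poles of $f_\xi$ are real. For $\frac\pi{12}\le\xi\le\frac{11\pi}{12}$ it is finite and positive on $(-\frac\pi4,\frac\pi4)$. Moreover
\begin{equation}\label{fprop}
f_\xi(\lambda+\tfrac\pi6)f_\xi(\lambda-\tfrac\pi6)=-\langle\xi\rangle,\qquad f_{\pi-\xi}=f_\xi,\qquad f_{2\pi/3}=\cos\lambda .
\end{equation}
Let $\mathcal F^M_p(\xi)$ be the multiset of the non-zero values $F(\lambda_*)$ in the sector $p$.

\subsection{Changing the boundary conditions}

The next lemma relates the family (\ref{family}) to $\mathcal T$, and relates different sectors to each other. Coincidences between the spectra of open chains with different boundary fields go back to \cite{ABBBQ}.

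\begin{lem}\label{links}
Let $M$ be odd.

(i) For odd $p\ge1$, $\ \mathcal F^M_p(\frac{2\pi}3)=\mathcal F^M_{-p-2}(\frac{2\pi}3)\sqcup(\mathcal S_p\setminus\{0\})$. In particular $\mathcal S_p\subset[0,\infty)$.

(ii) For even $p$, $\ \mathcal F_p^{M+1}(b)=\mathcal F^M_{p+1}(\frac{2\pi}3+b)$ and $\mathcal F_p^{M+1}(\pi-b)=\mathcal F^M_{p-1}(\frac\pi3-b)$.
\end{lem}

\begin{proof}
(i) For general $\gamma$ and $n\ge1$ consider, with the boundary parameters as arguments of $D$,
\[
\Xi(\xi)=\langle\xi-\tfrac\gamma2\rangle^{-n}\big[\Tr_pD(\xi,\gamma-\xi)^n-\Tr_{p+2}D(\xi-\gamma,-\xi)^n\big].
\]
Add a site with inhomogeneity $\xi$ to the chain with boundary parameters $(\xi,-\xi)$. Lemma \ref{freeze} applies at either end. Comparing the two decompositions of the sector $p+1$ gives $\Xi(\xi+\gamma)=\Xi(\xi)$. Since $\Xi$ is rational in $e^{2\ii\xi}$, it is constant for irrational $\gamma/\pi$, and then for all $\gamma$ by continuity.

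Take $\gamma=\pi/3$ and $\lambda=\lambda_*$. At $\xi=2\pi/3$, spin reversal in the second term shows that $\Xi$ is the difference of the $n$-th power sums of $\mathcal F^M_p(\frac{2\pi}3)$ and $\mathcal F^M_{-p-2}(\frac{2\pi}3)$.

As $\xi\to+\ii\infty$, both operators $D/\langle\xi-\frac\gamma2\rangle$ tend to (\ref{phys}) with $K_1$ replaced by $e^{\ii b\sigma^z_1}$ and $K_M$ by $e^{-\ii b\sigma_M^z}$. Let $\mathcal G=\prod_je^{\ii\theta_j\sigma_j^z/2}$. In $\mathcal{GBG}$ and $\mathcal G^{-1}\mathcal A\mathcal G^{-1}$ these boundary factors disappear, and each $\check R_j(-2b)$ becomes
\[
\sin(\gamma-2b)+\sin2b\ e_j=\cos(2b-\tfrac\pi6)\big(\epsilon+(1-\epsilon)e_j\big).
\]
The limit is thus conjugate to $[\cos\frac\pi6\cos(2b-\frac\pi6)]^M\mathcal T$. The prefactor is the denominator of $T(\lambda_*)$ in (\ref{TF}). So, after the common division by this prefactor, the two values of $\Xi$ show that the two sides of (i) have the same power sums for all $n\ge1$.

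(ii) Apply Lemma \ref{freeze} with $\xi=\pm b$. The part with the factor $\langle\frac\pi6-b\rangle$ vanishes at $\lambda_*$. For the other part the normalizations agree, because $\langle b+\frac\pi6\rangle f_{b+2\pi/3}=-\cos(\lambda+b)\cos(\lambda-b)f_b$ and $f_{\pi-\xi}=f_\xi$. The sign is absorbed by a shift of the boundary parameter by $\pi$.
\end{proof}

\subsection{Motion of the levels and proof of Theorem \ref{cross}}

For $b\le\xi\le\pi-b$ define the \emph{level} of an eigenvalue of the family (\ref{family}) by
\[
E(\xi)=-\frac{m}{2\pi\sin3b}\ln F(\lambda_*)\in(-\infty,+\infty],
\]
and put
\[
\vartheta_p(\xi)=p+\frac12-\frac{3\xi}{2\pi},\qquad w_p(\xi)=\frac{\vartheta_p(\xi)^2}6-\frac1{24}.
\]

\begin{prop}\label{rigid}
Fix $p\in\mathbb{Z}$ and $E_1\in\mathbb{R}$. The following holds as $m\to\infty$, uniformly in $M\equiv p\pmod 2$, in $b$ and in the branch. The levels are bounded below. If a branch in the sector $p$ has $E\le E_1$ at some point of $[b,\pi-b]$, then the oscillation of $E-w_p$ over $[b,\pi-b]$ tends to zero.
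\end{prop}

\begin{proof}[Proof of Theorem \ref{cross}, given Proposition \ref{rigid}]
For each $(L,t)$ choose an odd $M$ so large that $\epsilon\le1/L$ and $|m/t-3\sqrt3/2|\le1/L$. We also require that the discrete and continuous generating functions differ by at most $1/L$ on $|\kappa|\le L$, for both circumferences $2N$ and $2\lfloor N/2\rfloor$. An eigenvalue with level $E$ then has $F(\lambda_*)^N=q_L^E$, where $q_L=\exp(-2\pi N\sin3b/m)\to q$.

For $\kappa\ge4$ all terms in (\ref{chars}) are non-negative. Hence Lemma \ref{mom} gives, for every $a>0$ and all large $L$,
\begin{equation}\label{tight}
\chi_p(\lfloor N/2\rfloor)\le C,\qquad\chi_p(N)\le C_ae^{-ap}.
\end{equation}

In each sector, order the levels increasingly and continue the list by $+\infty$. Pass to a subsequence along which the $k$-th level at $p=1$, $\xi=2\pi/3$ has a limit $\ell_k\in(-\infty,+\infty]$ for every $k$. Note that
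\[
\vartheta_p(b)=\vartheta_{p+1}(\tfrac{2\pi}3+b),\qquad \vartheta_p(\pi-b)=\vartheta_{p-1}(\tfrac\pi3-b).
\]
So Proposition \ref{rigid} and Lemma \ref{links}(ii) let us move from any odd sector to the next through the chain of length $M+1$. The change of length only rescales levels by $(M+1)/M\to1$. We conclude that for every odd $p$ the $k$-th level at $\xi=2\pi/3$ tends to $\ell_k+w_p$, where $w_p:=w_p(2\pi/3)=p(p-1)/6$. Observe that $w_{-p-2}=w_p+p+1$.

We claim that $\ell_k\to\infty$. Suppose instead that $\ell_k\uparrow\ell<\infty$. Then the number of levels below $\ell+1$ is unbounded in the sector $1$ and bounded in the sector $-3$. By Lemma \ref{links}(i), $\chi_1(N)$ would be unbounded, contrary to (\ref{tight}).

Thus the levels of $\mathcal S_p$ converge to the difference of the locally finite multisets $\{\ell_k+w_p\}$ and $\{\ell_k+w_p+p+1\}$. The first bound in (\ref{tight}) makes the contribution of high levels to $\chi_p(N)$ uniformly small. Hence $\chi_p(N)$ converges to the sum of $q^E$ over this difference. The multiset $\{\ell_k\}$ is the union of the translates by $0,2,4,\dots$ of the difference for $p=1$. Therefore $\Omega=\sum_kq^{\ell_k}$ is finite, and
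\[
\chi_p(N)\to\Omega\,(q^{w_p}-q^{w_{-p-2}}).
\]
By the second bound in (\ref{tight}) we may pass to the limit in (\ref{chars}). With $p=2k-1$ this gives, locally uniformly in $\kappa$,
\[
\E\,\kappa^{\Ng_t}\to\Omega\sum_{k\in\mathbb{Z}}q^{(k-1)(2k-1)/3}\,\frac{\sin2k\varphi}{\sin2\varphi}.
\]
At $\kappa=1$ the left side is $1$. The sum on the right is then $\sum_j(q^{j(6j+1)}-q^{(2j+1)(3j+1)})$, which equals $\prod_n(1-q^n)$ by Euler's pentagonal theorem. This determines $\Omega$ independently of the subsequence and gives (\ref{Z}). Formula (\ref{probs}) follows from the expansion $\sin2k\varphi/\sin2\varphi=\sum_n(-1)^{k-n-1}\binom{k+n}{2n+1}\kappa^n$ for $k\ge1$.
\end{proof}

\section{T-Q relation and the motion of the levels}

This section proves Proposition \ref{rigid}. For a function of $\lambda$ we write
\[
f^\pm(\lambda)=f(\lambda\pm\gamma/2),\qquad \bar f(\lambda)=f(-\lambda),\qquad \tilde f(\lambda)=f(\lambda+\pi/2).
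\]
Shifts are applied after the bar. A dot denotes $\partial_\xi$. Put
\[
s=\sin2\lambda,\qquad\beta=\sin(\lambda+\xi)\sin(\lambda+\xi'),\qquad\Phi=\prod_{j=1}^M\langle\theta_j\rangle .
\]

\subsection{The T-Q relation for every eigenvalue}

Relations of the following type are well known \cite{Sk,PrS,NT}. We include a proof because we need them for all eigenvalues at non-generic parameters. It uses the linear system for scalar products of Belliard and Slavnov \cite{BS}.

\begin{lem}\label{TQ}
For any parameters and any eigenvalue $d$ in the sector $p=M-2r$, there are non-zero polynomials $Q,P$ in $\cos2\lambda$, of degrees at most $r$ and $M-r$, and a constant $c_0$, such that
\begin{align}
s\,d\,Q&=s^+\beta^-\Phi^+Q^{--}+s^-\bar\beta^+\Phi^-Q^{++},\label{tq}\\
s\,d\,P&=s^+\bar\beta^-\Phi^+P^{--}+s^-\beta^+\Phi^-P^{++},\label{tp}\\
c_0\,s\,\Phi&=\beta\,Q^-P^+-\bar\beta\,Q^+P^-.\label{wr}
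\end{align}
In particular $d$ is even.
\end{lem}

\begin{proof}
The joint spectrum is continuous in the parameters, and $Q,P$ can be normalized to unit length. So it suffices to treat generic parameters.

Let $s\,\mathcal LQ$ denote the right side of (\ref{tq}). Let $\mathsf B(\lambda)$ be Sklyanin's creation operator multiplied by $\sin(2\lambda+\gamma)$. For generic $\lambda_0,\dots,\lambda_r$ put
\[
\Psi_i=\prod_{k\ne i}\mathsf B(\lambda_k)\,|\!\uparrow\cdots\uparrow\rangle,\qquad Q_i=\prod_{k\ne i}(\cos2\lambda-\cos2\lambda_k).
\]
The action of $D$ on off-shell Bethe vectors \cite{Sk} reads
\[
D(\lambda_i)\Psi_i=\sum_{j=0}^r\frac{(\mathcal LQ_i)(\lambda_j)}{Q_j(\lambda_j)}\,\Psi_j .
\]
For generic parameters these vectors span the sector. Indeed, to first order in $\gamma$, $\mathsf B(\lambda)$ is proportional to $\sum_j\sin(\xi-\theta_j)\sigma_j^-/\langle\theta_j\rangle$, and these operators span all the $\sigma^-_j$.

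Apply a left eigenvector with eigenvalue $d$. Since $Q_i(\lambda_j)=0$ for $i\ne j$, the matrix $\big((\mathcal L-d)Q_i\big)(\lambda_j)$ has a non-zero null vector for generic $\lambda_0,\dots,\lambda_r$. The $Q_i$ form a basis of the polynomials of degree at most $r$. So the $r+1$ functions $(\mathcal L-d)\cos^k2\lambda$, $0\le k\le r$, have a vanishing determinant of values at any $r+1$ points, and are linearly dependent. This is (\ref{tq}), and spin reversal gives (\ref{tp}).

Eliminating $d$ shows that the right side of (\ref{wr}), divided by $s\Phi$, has the periods $\gamma$ and $\pi$. It is therefore constant.
\end{proof}

\subsection{Functional equations at the stochastic point}

From now on the parameters are those of (\ref{family}). Then $T=d/\tilde\Phi$, $s^\pm=-s^{\mp\mp}$ and $\Phi^\pm=\tilde\Phi^{\mp\mp}$. Following \cite{FSZ}, put $\mathsf Q=s\tilde\Phi Q$ and $\mathsf P=s\tilde\Phi P$, so that
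\begin{equation}\label{fsz}
-T\mathsf Q=\beta^-\mathsf Q^{--}+\bar\beta^+\mathsf Q^{++},\qquad-T\mathsf P=\bar\beta^-\mathsf P^{--}+\beta^+\mathsf P^{++}.
\end{equation}
Define
\[
Y=T^+T^--\beta\bar\beta,\qquad U=\beta^+\beta^--\tilde{\bar\beta}\,T,\qquad V=\bar U=\bar\beta^+\bar\beta^--\tilde\beta\,T .
\]
All these functions have the period $3\gamma=\pi$. Combining (\ref{fsz}) at $\lambda$ and at $\lambda\pm\gamma$ gives
\begin{equation}\label{elim}
Y^+\mathsf Q^{++}=U\mathsf Q^{--},\qquad Y^-\mathsf Q^{--}=V\mathsf Q^{++},\qquad Y^+\mathsf P^{++}=V\mathsf P^{--}.
\end{equation}
In particular
\begin{equation}\label{YY}
Y^+Y^-=UV .
\end{equation}
The first two relations in (\ref{elim}), followed by (\ref{fsz}) for $\mathsf P$, give
\[
Y(\beta\mathsf Q^-\mathsf P^+-\bar\beta\mathsf Q^+\mathsf P^-)=\tilde{\mathsf Q}\,(\beta V^+\mathsf P^+-\bar\beta U^-\mathsf P^-)=\tilde{\mathsf Q}\tilde{\mathsf P}\,(\beta\beta^{++}\beta^{--}-\bar\beta\bar\beta^{++}\bar\beta^{--}).
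\]
The last bracket equals $\frac1{16}\sin6\lambda\sin3\xi$, and $ss^+s^-=-\frac14\sin6\lambda$. With (\ref{wr}) we get
\begin{equation}\label{fact}
-4c_0\,\tilde\Phi^+\tilde\Phi^-\,Y=\sin3\xi\ s^2\Phi\,\tilde Q\tilde P .
\end{equation}
If $\sin3\xi\ne0$, it follows that $c_0\ne0$. Then (\ref{wr}) shows that $\deg P-\deg Q=p$, and that $Q$ and $P$ have no common non-real zero.

Let $S$ be the strip $|\re\lambda|\le\pi/6$, and put
\[
g=\Big(\frac{\cos3\lambda-\cos3b}{\cos3\lambda+\cos3b}\Big)^M,\qquad\hat Y=\frac{Y}{s^2g}.
\]
We have $g^+g^-=1$, $|g|\le1$ in $S$, and $|g|=1$ on $\partial S$. The function $\Phi/(g\tilde\Phi^+\tilde\Phi^-)$ has no zeros or poles in $|\re\lambda|<\pi/2$. So for $\sin3\xi\ne0$, (\ref{fact}) shows that $\hat Y$ is holomorphic there and has the same zeros as $\tilde Q\tilde P$. By continuity $\hat Y$ is holomorphic there for all $\xi$.

\begin{lem}\label{apriori}
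There is an absolute constant $C$ such that for every branch, every real $\xi$ and all $\lambda\in S$,
\[
|T|,\ |\dot T|\le C|\cos\lambda|^2,\qquad|\hat Y|,\ |\partial_\xi\hat Y|\le C .
\]
\end{lem}

\begin{proof}
The function $T$ is holomorphic in $|\re\lambda|\le\pi/3$, and $d$ is a trigonometric polynomial of degree at most $2M+2$. So $A=\sup_S|T/\cos^2\lambda|$ and $B=\sup_S|Y/\cos^4\lambda|$ are finite, and they equal the suprema over $\partial S$. Both $T$ and $Y$ are even, and real on the real axis. For imaginary $\lambda$ this gives $|T^\pm|^2=Y+\beta\bar\beta$ and $|Y^\pm|^2=UV$. Hence $A^2\le C(1+B)$ and $B\le C(1+A)$, so $A$ and $B$ are bounded by an absolute constant. The bound on $\hat Y$ now holds on $\partial S$, and therefore in $S$.

The operators with eigenvalues $T(\lambda)$ and $\hat Y(\lambda)$ are diagonal in an orthonormal basis, so their norms obey the same bounds for all real $\xi$. They are trigonometric polynomials in $\xi$ of degree at most two, and the norm does not depend on $\xi$. So their $\xi$-derivatives obey such bounds too. The derivative of an eigenvalue is a diagonal matrix element of the derivative of the operator.
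\end{proof}

\subsection{Estimates for the low levels}

We now take $b\le\xi\le\pi-b$ and use the variable $\mu=3\lambda$, with $v=\im\mu$. The strip $S$ becomes $|\re\mu|\le\pi/2$, the superscripts $\pm$ are shifts by $\pm\pi/2$, and a prime denotes $\partial_\mu$. Let
\[
\Pi(x,r)=\{\mu:\ |\re\mu|\le x,\ \cosh v\le r\}.
\]
The function $F$ is holomorphic in $|\re\mu|<3\pi/4$ and in the upper half-plane. By Lemma \ref{apriori}, $F$ and $\dot F$ are bounded in $S$. By (\ref{fprop}),
\begin{equation}\label{FF}
F^+F^-=1+y,\qquad y=\frac Y{\beta\bar\beta}=g\,\frac{s^2\hat Y}{\beta\bar\beta}.
\end{equation}
The map $z=\cos\mu$ identifies even functions on $S$ with functions on the half-plane $\re z\ge0$. It sends $\mu_*=3\lambda_*$ to $z_*=\sin3b\in[2^{-1/2},1]$. We have $|g|\le\exp(-2m\re z/|z+\cos3b|^2)$. The zeros of $\beta\bar\beta$ are real and satisfy $|\mu|\ge\pi/4$. Hence
\begin{equation}\label{small}
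|y|+|\dot y|\le Ce^{-cm/\cosh v}\qquad\text{for }|\re\mu|\le\pi/8 .
\end{equation}

We shall use the boundary Harnack inequality in the following form. A non-negative harmonic function in the half-disc $\{\re z>0,\ |z|<r\}$ that vanishes on the diameter lies between $cB\re z$ and $B\re z$ for $|z|\le r/2$. Here $B\ge0$ depends on the function and $c>0$ is absolute.

\begin{lem}\label{low}
Fix $E_0$. There are $\delta,C>0$ such that, for large $m$, every eigenvalue with $E\le E_0$ satisfies
\[
|\ln F|+|\dot F/F|\le C\,\frac{\cosh v}m\qquad\text{in }\Pi(9\pi/16,\delta m).
\]
In particular $|E|,|\dot E|\le C$. Moreover $m\dot F/F+2\pi\dot E\cos\mu\to0$ as $m\to\infty$, uniformly on compact subsets of $S$ and uniformly over such eigenvalues.
\end{lem}

\begin{proof}
We decrease $\delta$ whenever needed. Let $\eta(z)=m^{-2}+\re\frac z{z+m}$. This is a bounded positive harmonic function on the half-plane, and $\eta\le C(1+|z|)/m$. On the imaginary $z$-axis, (\ref{FF}) and (\ref{small}) give $|F|^2=1+O(\eta)$. By the maximum principle, $C\eta-\ln|F|$ is a non-negative superharmonic function. Its value at $z_*$ is $O(1/m)$, because $E\le E_0$.

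If $F(z_1)=0$, this function dominates the Green function with pole $z_1$. The value of the latter at $z_*$ is at least $2z_*\re z_1/|z_*+z_1|^2$. So $F$ has no zeros in $\Pi(3\pi/8,\delta m)$. By (\ref{FF}) and (\ref{small}) it has none in the rest of $\Pi(5\pi/8,\delta m)$ either.

In the half-disc of radius $\delta m$, let $h$ be the harmonic function equal to $\ln|F|$ on the diameter and to a constant upper bound for $\ln|F|$ on the arc. On the arc $\eta$ is bounded below, so $|h|\le C\eta$ throughout. The function $h-\ln|F|$ is non-negative, vanishes on the diameter, and is $O(1/m)$ at $z_*$. The boundary Harnack inequality gives $\big|\ln|F|\big|\le C(1+|z|)/m$ for $|z|\le\delta m/2$.

In this smaller half-disc $\dot F/F$ is therefore bounded. On the diameter its real part is $\dot y/(2(1+y))=O(\eta)$. So $|\re(\dot F/F)|\le C\eta$ there. Equation (\ref{FF}) and its $\xi$-derivative extend both estimates to $|\re\mu|\le5\pi/8$. The functions $\ln F$ and $\dot F/F$ are real at $\mu_*$. Interior derivative estimates and integration from $\mu_*$ now give the first claim.

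The functions $m\dot F/F$ form a normal family. By (\ref{FF}) and (\ref{small}), any limit extends to an even entire function that changes sign under $\mu\to\mu+\pi$ and is $O(\cosh v)$. Such a function is a multiple of $\cos\mu$. Its value at $\mu_*$ identifies the coefficient.
\end{proof}

Let $\alpha=(\cos\mu+\sin3\xi)/\cos(\mu+3\xi)$. From the definitions and (\ref{YY}),
\begin{equation}\label{yy}
U=\beta^+\beta^-(1-\alpha F),\qquad V=\bar\beta^+\bar\beta^-(1-\bar\alpha F),\qquad y^+y^-=(1-\alpha F)(1-\bar\alpha F).
\end{equation}
Replacing $F$ by $1$ turns $U$ into
\begin{equation}\label{U0}
U_0=\tfrac14\sin\tfrac{3\xi}2\,\cos3\lambda\ G(\lambda+\xi-\tfrac\pi2)\,G(\lambda+\tfrac\pi6),\qquad G(x)=\frac{\sin(3x/2)}{\sin x},
\end{equation}
and turns $V$ into $V_0=\bar U_0$.

\begin{lem}\label{zeros}
Suppose that $E\le E_0$ and that $|\sin3\xi|$ is bounded below. Then, for large $m$ and with uniform constants:

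(i) $\hat Y$ has no zeros in $\Pi(\pi,\delta m)$, and $c\le|\hat Y|\le C$ in $\Pi(\pi,\sqrt m)$;

(ii) $y(\ii\infty)\ne0$, $\hat Y$ has no zeros on $\partial S$, and its zeros $\mu_j$ in $S$ satisfy $\sum_je^{-2|\im\mu_j|}\le C/m$.
\end{lem}

\begin{proof}
(i) We have $\hat Y^+\hat Y^-=UV/(s^+s^-)^2$. By (\ref{U0}), $U_0V_0/(s^+s^-)^2$ is holomorphic in $|\re\mu|\le9\pi/16$, and its modulus is bounded above and below there. By Lemma \ref{low}, for small $\delta$ the difference of these two functions is small in $\Pi(9\pi/16,\delta m)$ outside fixed small discs around $\pm\pi/2$. By the maximum principle it is small inside the discs too. So
\begin{equation}\label{prod}
c\le|\hat Y^+\hat Y^-|\le C\qquad\text{in }\Pi(\pi/2,\delta m).
\end{equation}
This gives the absence of zeros. It also shows that $\ln|\hat Y|$ is bounded on the diameter of a half-disc with radius of order $m$. Since $\hat Y$ is bounded above, the boundary Harnack inequality gives some $B\ge0$ with
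\[
cB\re z-C\le-\ln|\hat Y|\le B\re z+C\qquad\text{in }\Pi(\pi/2,\delta m),
\]
after a further decrease of $\delta$.

To bound $B$, note that $y$ is holomorphic in the upper half-plane, $3\pi$-periodic and bounded at $\ii\infty$. So its maximum modulus on the line $\im\mu=v$ does not increase with $v$. Let $v\ge2$ and $\cosh v\le\delta m$. By (\ref{FF}) and Lemma \ref{low}, $F$ is bounded for $|\re\mu|\le\pi$ at such heights. Hence (\ref{yy}) gives $|y(\mu)y(\mu\pm\pi)|\le C$ for $\mu\in S$. Also $\big|\ln|g|\big|\le Cme^{-v}$. At $e^v=\sqrt m$ the maximum is therefore at most $\exp(C(1+B)\sqrt m)$. At $\cosh v=\delta m$, (\ref{prod}) shows that it is at least $|y(\ii v+\pi)|\ge c/|y(\ii v)|\ge c\,e^{cBm}$. Thus $B\le C/\sqrt m$. Together with (\ref{prod}), this proves (i).

(ii) As $v\to+\infty$, $\alpha\to e^{3\ii\xi}$ and $\bar\alpha\to e^{-3\ii\xi}$. The function $F$ is real on the imaginary axis, and $F'$ is bounded near it. Hence
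\begin{equation}\label{away}
|1-\alpha F|\ge c,\qquad|1-\bar\alpha F|\ge c\qquad\text{for }|\re\mu|\le c,\ v\ge C .
\end{equation}
By (\ref{yy}), $y(\ii\infty)\ne0$, and the zeros of $y$ with large $v$ stay at a fixed distance from $\partial S$. By (i), all the $\mu_j$ have large $|v|$. So $z_j=\cos\mu_j$ satisfies $\re z_j\ge c|z_j|\ge c'm$. Since $\hat Y$ is bounded and $|\hat Y|\ge c$ at $z=1$, the Green function bound gives $\sum_j1/|z_j|\le C$. The claim follows.
\end{proof}

\subsection{Calculating the derivative of a level}

Consider a branch in the sector $p$, on an interval of $\xi$ where $E\le E_0$ and $|\sin3\xi|$ is bounded below. In the upper half-plane define
\[
X_0=\sqrt{\alpha\bar\alpha}=\sqrt{\frac{\cos\mu+\sin3\xi}{\cos\mu-\sin3\xi}},\qquad W=\sqrt{\alpha/\bar\alpha}=\sqrt{\frac{\cos(\mu-3\xi)}{\cos(\mu+3\xi)}},\qquad X=FX_0 .
\]
We choose the roots so that $\ln X_0=O(e^{-v})$ and $\ln W=3\ii\xi+O(e^{-2v})$. These estimates may be differentiated in $\mu$ and $\xi$. Since $X_0^+X_0^-=1$, equations (\ref{FF}) and (\ref{yy}) become
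\[
X^+X^-=1+y,\qquad y^+y^-=(1-XW)(1-X/W).
\]

Introduce the bracket $[f_1,f_2]=(\dot f_1f_2'-f_1'\dot f_2)/(f_1f_2)$. It turns products into sums in each argument, and $[f,1\pm f]=0$. Put
\[
\omega=[X^-,y]=-[X^+,y]=\frac{\dot X^-(X^+)'-(X^-)'\dot X^+}{y}.
\]
Then
\[
\omega^+-\omega^-=[X,y^+y^-]=[W,\Gamma],\qquad\Gamma=\frac{1-X/W}{1-XW}=\frac VU\,\frac{\beta^+\beta^-}{\bar\beta^+\bar\beta^-}.
\]
In the upper half-plane $\omega$ has poles only at zeros of $y$. It tends to zero at $\ii\infty$, because $X$ is holomorphic in $e^{\ii\lambda}$ there and $y(\ii\infty)\neq0$. Fix a large $v_0$ and integrate $\omega$ around the half-strip $S\cap\{v\ge v_0\}$. For large $m$ no pole lies on the contour, by Lemma \ref{zeros}, and
\begin{equation}\label{contour}
\int_{\ii v_0-\pi/2}^{\ii v_0+\pi/2}\omega\,d\mu+\int_{\ii v_0}^{\ii\infty}[W,\Gamma]\,d\mu=2\pi\ii\sum\operatorname{Res}\omega .
\end{equation}
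We evaluate the three terms. The sign $\simeq$ means equality up to $O(e^{-v_0/3})$ and a term that tends to zero as $m\to\infty$ with $v_0$ fixed. Both errors are uniform. The symbol $\Delta_{v_1}^{v_2}$ denotes the increment along the imaginary axis from $\ii v_1$ to $\ii v_2$.

\medskip\noindent\emph{The horizontal segment.} We use $\omega=[X^-,y]$ on its right half and $\omega=-[X^+,y]$ on its left half, so that $X$ is evaluated only in $S$. Write $y=g\cdot(y/g)$. The logarithmic derivatives of $y/g$ are bounded independently of $v_0$, by Lemmas \ref{apriori} and \ref{zeros}(i). Those of $X$ are $\simeq0$, by Lemma \ref{low}. So $y$ may be replaced by $g$, for which
\[
\dot g=0,\qquad\frac{g'}g=-\frac{2m\sin\mu}{\cos^2\mu-\cos^23b}.
\]
The function $[X_0^-,g]=-[X_0^+,g]$ is $\pi$-periodic and holomorphic in the upper half-plane, and it vanishes at $\ii\infty$. Its integral is therefore exactly zero. For the factor $F$, Lemma \ref{low} gives $\pm m(\dot F/F)^\mp+2\pi\dot E\sin\mu\to0$ on the respective halves. Hence
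\begin{equation}\label{one}
\int\omega\,d\mu\simeq4\pi\dot E\int_{\ii v_0-\pi/2}^{\ii v_0+\pi/2}\frac{\sin^2\mu\ d\mu}{\cos^2\mu-\cos^23b}=-4\pi^2\dot E .
\end{equation}

\medskip\noindent\emph{The vertical ray.} By (\ref{away}), the logarithmic derivatives of $\Gamma$ are bounded on the ray. The asymptotics of $W$ and $\beta$ then give
\begin{equation}\label{two}
\int_{\ii v_0}^{\ii\infty}[W,\Gamma]\,d\mu\simeq3\ii\,\Delta_{v_0}^\infty\ln\Gamma\simeq3\ii\,\Delta_{v_0}^\infty\ln\frac VU .
\end{equation}

\medskip\noindent\emph{The residues.} Let $\mu_j$ be the zeros of $y$ in the half-strip, repeated according to multiplicity. By Lemma \ref{zeros} they cannot leave the half-strip or escape to infinity as $\xi$ varies. Except at finitely many $\xi$ they move analytically and keep their multiplicities. Each of them then contributes $\frac d{d\xi}\ln X^-(\mu_j)$ to the sum of residues.

At $\mu_j$ exactly one of $\tilde Q$ and $\tilde P$ vanishes. Put $\varepsilon_j=1$ in the first case and $\varepsilon_j=-1$ in the second. By (\ref{elim}), $Y\mathsf P^+=V^-\tilde{\mathsf P}$ and $Y\mathsf Q^+=U^-\tilde{\mathsf Q}$. So $V^-=0$ in the first case and $U^-=0$ in the second. In both cases $X^-(\mu_j)=W^-(\mu_j)^{\varepsilon_j}$. Since $W^2\ne1$ at these heights, $\varepsilon_j$ does not change with $\xi$. Thus
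\begin{equation}\label{three}
\sum\operatorname{Res}\omega=3\ii n+\dot\Theta,\qquad n=\sum_j\varepsilon_j,\qquad\Theta=\sum_j\varepsilon_j\big(\ln W^-(\mu_j)-3\ii\xi\big).
\end{equation}
The function $\Theta$ is continuous in $\xi$, and $\Theta=O(1/m)$ by Lemma \ref{zeros}(ii).

The sector enters through $n$. By Lemma \ref{zeros}, $n$ is the number of zeros minus the number of poles of $\rho=\tilde Q/\tilde P$ in $S\cap\{v\ge0\}$, and none of them lies on the boundary. Apply the argument principle. The real segment contributes nothing, since $\rho$ is even. At the top, $\rho\sim\text{const}\cdot e^{2\ii p\mu/3}$, because $\deg P-\deg Q=p$. On the sides we use $\rho^+/\rho^-=V/U$, which follows from (\ref{elim}). This gives
\begin{equation}\label{four}
2\pi\ii\,n=\Delta_0^\infty\ln\frac VU-\frac{2\pi\ii\,p}3 .
\end{equation}

\medskip When (\ref{one})--(\ref{four}) are substituted into (\ref{contour}), the unknown increment of $\ln(V/U)$ above the height $v_0$ cancels. We are left with
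\[
-4\pi^2\dot E\simeq2\pi p+3\ii\,\Delta_0^{v_0}\ln\frac VU+2\pi\ii\,\dot\Theta .
\]
Below the height $v_0$, Lemma \ref{low} allows us to replace $U,V$ by $U_0,V_0$. These are complex conjugate on the imaginary axis. The function $G$ in (\ref{U0}) has no zeros or poles in $|\re x|<2\pi/3$ and is positive on both axes there. Also $G(x)=e^{-\ii x/2}(1+O(e^{-2\im x}))$ as $\im x\to+\infty$. So its argument changes by $-x_0/2$ along the vertical ray from a real point $x_0$. It follows that $\Delta_0^{v_0}\ln(V/U)\simeq\ii(\xi-\pi/3)$, and
\begin{equation}\label{slope}
\dot E\simeq-\frac{\vartheta_p(\xi)}{2\pi}-\frac{\ii}{2\pi}\dot\Theta=\dot w_p-\frac\ii{2\pi}\dot\Theta .
\end{equation}

\begin{proof}[Proof of Proposition \ref{rigid}]
The lower bound is part of Lemma \ref{low}. Let $E_0$ be $E_1+1$ plus the oscillation of $w_p$ on $[0,\pi]$. Let $I\subset[b,\pi-b]$ be the maximal interval around the given point on which $E\le E_0$. Remove from $I$ intervals of length $\varepsilon$ centred at $\pi/3$ and $2\pi/3$.

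On each remaining piece integrate (\ref{slope}), use $\Theta=O(1/m)$, and let $m\to\infty$ and then $v_0\to\infty$. The oscillation of $E-w_p$ on the piece tends to zero. On the removed intervals it is at most $C\varepsilon$, because $|\dot E|\le C$ there by Lemma \ref{low}, with $C$ independent of $\varepsilon$. So the oscillation of $E-w_p$ on $I$ tends to zero. For large $m$ the level therefore cannot reach $E_0$, and $I=[b,\pi-b]$.
\end{proof}

\section{Conclusion}

The two laws of large numbers of \cite{P} set in on different time scales. The current of tiles reaches its stationary value after a time that does not depend on $L$. The current of global avalanches needs $t\gg L$. For large $L$, the number of global avalanches is zero with high probability when $t\ll L$, has the law (\ref{probs}) when $t\sim\tau L$, and is asymptotically Gaussian when $t\gg L$. Summing (\ref{probs}) also gives the limit law of the time of the $n$-th global avalanche divided by $L$.

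Theorem \ref{cross} concerns a single time and the start from the substrate. Both restrictions are used to obtain an integrable open chain. We have not found the joint law at several times, or the crossover law for the stationary initial state. We have also not determined the fluctuations of $\Nt_t$ at $t\sim L$, which involve the area under the interface as well as the number of loops.

\end{document}
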